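\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{examp}{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\xx}{\bar{x}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Divergence and tails on thin planar domains]
{Thin-domain expansions of Dirichlet eigenvalues diverge for every
convex analytic planar domain}
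\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 35J05, 34M40, 40G10}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the expansion of Borisov and Freitas for the Dirichlet
eigenvalues of a planar domain compressed in one direction. For every
convex domain with analytic boundary, every direction and every $m$, the
series for the $m$-th eigenvalue diverges and is not Borel summable. The
same holds for a large class of non-convex domains. We find the exact
Gevrey order of the series and the first positive singularity of its Borel
transform. When the ends of the domain have non-zero curvature, we also
compute the exponentially small tail that the series misses.
\end{abstract}

\maketitle

\section{Introduction}

When a planar domain is compressed by a factor $\e$ in one direction, its
low Dirichlet eigenfunctions concentrate near the widest cross-section.
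Friedlander and Solomyak~\cite{FS} found two terms of the asymptotics of
the eigenvalues, and Borisov and Freitas~\cite{BF1} a complete expansion.
For the ellipse with semi-axes $1/2$ and $\e/2$, for instance,
\begin{equation}\label{ell}
\lambda_1(\e)\sim\frac{\pi^2}{\e^2}+\frac{2\pi}{\e}+3
+\Big(\frac{11}{2\pi}+\frac\pi3\Big)\e+\cdots .
\end{equation}
The coefficients depend only on the boundary near the widest
cross-section. Borisov and Freitas concluded that in general the series
must miss a tail, smaller than every power of $\e$. They asked what this
tail is, and when the series converges to the eigenvalue. In~\cite{BF2}
they conjectured that it does so whenever the boundary is analytic.

We show here that the conjecture fails for \emph{every} convex planar
domain with analytic boundary. Convexity can be dropped, provided that the
only vertical tangents are at the two ends of the domain. The ends are the
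cause of the divergence: they force a singularity of the Borel transform
of the series at an explicit point of the positive axis. If the curvature
at the ends is not zero, this point is far enough from the origin for the
series to be resummed with an ambiguity much smaller than the tail. The
tail then has a precise meaning, and we compute it. For (\ref{ell}) it is
\begin{equation}\label{elltail}
-\frac{8\sqrt2\,\pi}{e}\,\e^{-3/2}e^{-\pi/\e}\,(1+o(1)).
\end{equation}

The earlier results on this problem concern powers of $\e$. The
paper~\cite{BF2} extends the expansion to higher dimensions and identifies
the lowest eigenvalues. Fang~\cite{Fa} gives full asymptotics for analytic
widths, and Lampart and Teufel~\cite{LT} construct effective operators to
all orders for thin fibre bundles. The thin ellipse was studied through
Mathieu functions in~\cite{TT} and numerically in~\cite{Jo}. For
Schr\"odinger operators with a double well, the link between tunnelling
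and the failure of Borel summability goes back to Br\'ezin, Parisi and
Zinn-Justin~\cite{BPZ}; see~\cite{HS} for the tunnelling itself.

Our domains have a single well, and the main point is to understand the
ends. An end of non-zero curvature can be unfolded by a conformal change
of variables, which generalizes elliptic coordinates, and a second well
then appears behind it. At an end of zero curvature we express the
reflection coefficient as a mean value of the square of a Riemann map,
which shows that it is not real. Both effects are computed for $\e$ close
to the imaginary axis, where they exceed the error of the optimally
truncated series. Several classical tools are used: iteration on shrinking
complex domains, as in Neishtadt's averaging theorem~\cite{Ne}, Fatou
coordinates~\cite{Mi}, Sibuya's solutions~\cite{Si}, and an argument of
Dorey, Dunning and Tateo~\cite{DDT}.

The results are stated in the next section. Section~\ref{s3} proves the
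Gevrey estimates, Section~\ref{s4} the divergence, and Section~\ref{s5}
the formula for the tail. The last section treats the three algebraic
examples of~\cite{BF1}.

\section{Statement of results}

Let $h_\pm\in C[0,1]$, let $H:=h_++h_-$ be positive on $(0,1)$, and put
\[
\Om_\e:=\{(x_1,x_2):0<x_1<1,\ -\e h_-(x_1)<x_2<\e h_+(x_1)\},
\qquad \Om:=\Om_1 .
\]
As in~\cite{BF1}, we assume that $H$ attains its maximum $H_0$ at a single
point $\xx\in(0,1)$, that $h_\pm$ are smooth near $\xx$, and that for some
$k\geqslant1$ and $\beta>0$
\[
v(x):=\frac{\pi^2}{H(x)^2}-\frac{\pi^2}{H_0^2}
=\beta^2(x-\xx)^{2k}\big(1+\Odr(x-\xx)\big).
\]
We write $\alpha:=1/(k+1)$, $\eta:=\e^\alpha$ and $p:=1/\e$. By
\cite[Th.~1]{BF1}, for all $n,m\in\mathbb N$ the Dirichlet Laplacian in
$\Om_\e$ has an eigenvalue
\begin{equation}\label{series}
\lambda_{n,m}(\e)=\frac{\pi^2n^2}{H_0^2\e^2}+\frac{E_{n,m}(\e)}{\eta^2},
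\qquad E_{n,m}(\e)\sim\sum_{j=0}^\infty a_j\eta^j ,
\end{equation}
where $a_j$ is the coefficient $c^{(n,m)}_{2k+j}$ of that paper. For small
$\e$, $\lambda_{1,m}$ is the $m$-th eigenvalue \cite[Th.~2]{BF2}. Our
first result is local.

\begin{theorem}\label{th1}
Let $h_\pm$ be analytic near $\xx$ and let $n,m\in\mathbb N$. The
eigenvalue $\lambda_{n,m}(\e)$ can be chosen so that, for all small $\e$
and all $J\geqslant0$,
\begin{equation}\label{gev}
|a_J|\leqslant C^{J+1}\Gamma(1+\alpha J),\qquad
\Big|E_{n,m}(\e)-\sum_{j<J}a_j\eta^j\Big|
\leqslant C^{J+1}\Gamma(1+\alpha J)|\eta|^J .
\end{equation}
In particular, optimal truncation leaves an error $\Odr(e^{-c/\e})$.
\end{theorem}

From now on $n=1$ and $m$ is arbitrary. By Theorem~\ref{th1} the Borel
transform
\[
B(\zeta):=\sum_{j=0}^\infty\frac{a_j\,\zeta^{\alpha j}}{\Gamma(1+\alpha j)}
\]
converges for small $|\zeta|$. To describe it further we introduce
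\[
S_-:=\int_0^{\xx}\sqrt v\di x,\qquad S_+:=\int_{\xx}^1\sqrt v\di x,
\qquad S:=\min(S_-,S_+).
\]
We call the right end \emph{regular of order $l\geqslant1$} if $H(1)=0$
and, near $x=1$, the boundary of $\Om$ is the graph
$1-x=c(y-y_0)^{2l}+\cdots$ of an analytic function, with $c>0$. A regular
end is \emph{round} if $l=1$ and \emph{flat} if $l\geqslant2$. The right
end is \emph{remote} if $S_+=\infty$, as happens at a corner or a cusp.
The same terms apply to the left end. Our global hypothesis is
\begin{equation}\label{hyp}
\text{$h_\pm$ are analytic on $(0,1)$, and each end is regular or remote.}
\end{equation}
Put $A_\pm:=4S_\pm$ for a round end, $A_\pm:=2S_\pm$ otherwise, and
$A_*:=\min(A_-,A_+)$. The following theorem is our main result.

\begin{theorem}\label{th2}
Under hypothesis \eqref{hyp}, $B$ continues analytically along $(0,A_*)$.
If at least one end is regular, then $A_*<\infty$ and $B$ is singular at
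$A_*$. In that case the series \eqref{series} diverges for every
$\e\ne0$, is not Borel summable in the positive direction, and satisfies
\[
\frac1{A_*}\leqslant\limsup_{j\to\infty}
\Big(\frac{|a_j|}{\Gamma(1+\alpha j)}\Big)^{1/(\alpha j)}<\infty .
\]
\end{theorem}

For a bounded convex domain with analytic boundary, both ends are regular
and $h_\pm$ are analytic between them. The function $H$ is concave,
analytic and non-constant, so it has a single maximum, of finite order.
This gives the next statement.

\begin{cor}
For every bounded convex planar domain with analytic boundary, every
direction of compression and every $m$, the expansion of the $m$-th
Dirichlet eigenvalue diverges.
\end{cor}

We turn to the tail. For $0<A<A_*$ the series can be resummed by
\[
\LL_A(p):=p\int_0^Ae^{-p\zeta}B(\zeta)\di\zeta .
\]
This function depends only on $A$ and the coefficients $a_j$, and
increasing $A$ changes it by $\Odr(e^{-Ap})$. Let $\Lambda=a_0$ be the
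$m$-th eigenvalue of $G:=-d^2/ds^2+\beta^2s^{2k}$ in $L_2(\mathbb R)$, and
let $\Phi$ be a real normalized eigenfunction. Put $\nu:=m-1/2$ if $k=1$
and $\nu:=0$ if $k\geqslant2$. We fix the sign of $\Phi$ and define
$\kappa>0$ by
\[
\Phi(s)\sim\kappa\,(\beta s^k)^{-1/2}s^\nu e^{-\alpha\beta s^{k+1}},
\qquad s\to+\infty .
\]
For $k=1$ this gives $\kappa^2=\beta^{3/2}(2\beta)^{m-1}/(\sqrt\pi\,(m-1)!)$.
For a regular end let
\[
q_\pm:=(\ell_\pm^2\,p)^\nu e^{-2S_\pm p},\qquad
\ell_+:=\lim_{r\to+0}r\exp\int_{\xx+r}^1\frac{\beta\di x}{\sqrt v},
\]
with $\ell_-$ defined symmetrically. The constants $\ell_\pm$ are needed
only for $k=1$; for $k\geqslant2$ we have $q_\pm=e^{-2S_\pm p}$.

\begin{theorem}\label{th3}
Assume \eqref{hyp}. Then $E_{1,m}(\e)=\LL_A(p)+\Odr(e^{-Ap})$ for every
$0<A<2S$. Suppose also that $S<\infty$ and that each end with $S_\pm=S$ is
round. Then $2S<A_*$, and for every $A\in(2S,A_*)$
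\[
\lambda_{1,m}(\e)=\frac{\pi^2}{H_0^2\e^2}+\frac{\LL_A(p)}{\eta^2}
-\frac{2\kappa^2}{\eta^2}\,(1+o(1))\sum_{S_\pm=S}q_\pm ,
\qquad\e\to+0 .
\]
\end{theorem}

In particular, if both ends are remote there is no tail of any finite
exponential order. Theorems~\ref{th2} and~\ref{th3} do not cover analytic
boundaries having an inflection point with vertical tangent, nor the
series with $n\geqslant2$. We leave these cases open.

\section{Proof of Theorem~\ref{th1}}\label{s3}

We write the proof for $n=1$. For general $n$ one replaces $\pi$ by
$\pi n$ and $\beta$ by $n\beta$. Only a neighbourhood of $\xx$ matters for
Theorem~\ref{th1}, but we set up the reduction in the generality needed
later. The parameter $\e$ is allowed to be complex.

\subsection*{Conformal variables}
With $x=x_1$, $y=x_2/\e$ and $\mu=\e^2\lambda$, the equation is
$\e^2u_{xx}+u_{yy}+\mu u=0$ in $\Om$. Put $\mu_0:=\pi^2/H_0^2$. Let
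$x=X(\theta)$, $-L_-<\theta<L_+$, be the inverse of
$\theta=\int_{\xx}^xH^{-1}$, and let $Y:=h_+\circ X$,
$Z_\pm:=X\pm i\e Y$. Over a compact interval on which $h_\pm$ are
analytic, we introduce variables $(\theta,\xi)$ by
\begin{equation}\label{conf}
x\pm i\e y=Z_\pm(\theta\mp i\e g\xi).
\end{equation}
The functions $x$, $y$ so defined are analytic and even in $\e$, and equal
$X$ and $Y-g\xi X'$ at $\e=0$. The line $\xi=0$ is the upper boundary. By
the implicit function theorem there is a unique analytic
$g=g(\theta,\e)=1+\Odr(\e^2)$ such that $y=-h_-(x)$ for $\xi=1$. Let
\[
\mathcal J:=Z_+'(\theta-i\e g\xi)Z_-'(\theta+i\e g\xi)=X'^2+\Odr(\e^2),
\qquad \tilde\partial:=\partial_\theta-\xi g'g^{-1}\partial_\xi .
\]
After multiplication by $-\mathcal J$ the equation becomes $PU=0$, where
\begin{equation}\label{P}
P:=-\e^2\tilde\partial^2-g^{-2}\partial_\xi^2-\mu\mathcal J
=-D^2+T+V+\e^2(R_0+R_1D).
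\end{equation}
Here $D:=\e\partial_\theta$, $T:=-\partial_\xi^2-\pi^2$,
$V:=\pi^2-\mu X'^2$, and $R_j$ is a differential operator in $\xi$ of
order $2-j$ with coefficients analytic in all variables. We write $V_0$
for $V$ at $\mu=\mu_0$.

We need two remarks about a regular end, say the right one. Let $L:=L_+$.

First, \emph{a round end can be unfolded}. Write the boundary near it as
$1-x=t^2$, $y=y(t)$, with $y'(0)>0$. Then
$L-\theta=\int_0^t2t\di t/(y(t)-y(-t))$ is an odd analytic function of $t$
with non-zero derivative. Hence $X$ and $Y$ extend analytically to a
neighbourhood of $[0,2L]$, with
\[
X(2L-\theta)=X(\theta),\qquad X'(\theta)=Y(\theta)-Y(2L-\theta),
\qquad X''(L)\ne0 .
\]
By the implicit function theorem, the equation
$(Z_+(\gamma)-Z_+(\theta))/(\gamma-\theta)=0$ has an analytic solution
$\gamma(\theta,\e)=2L-\theta-i\e+\Odr(\e^2)$ near $[0,2L]$. The point
$\xi=1$ lies on the boundary if
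$\gamma(\theta-i\e g,\e)=\gamma(\theta+i\e g,-\e)$. Divided by $2i\e$,
this equation reads $g-1+\Odr(\e^2)=0$. Thus $g$, and with it the
operator~(\ref{P}), extends analytically to a neighbourhood of $[0,2L]$.
The function $V_0$ is even about $L$ and has a second zero at $2L$.

Second, \emph{every regular end can be rescaled}. Put $d:=L-\theta$. The
substitution
\begin{equation}\label{scal}
(1-x,\ y-y_0,\ d,\ \e,\ \mu)
=(r^{2l}\hat x,\ r\hat y,\ r^{2l-1}\hat d,\ r^{2l-1}\hat\e,\ r^{-2}\hat\mu)
\end{equation}
preserves (\ref{conf}) and (\ref{P}). As $r\to0$, the rescaled data
converge in a complex neighbourhood of $\hat d=1$ to those of the model
domain $\hat x>c\hat y^{2l}$ with $\hat\mu=0$. Estimates for compact
intervals therefore hold uniformly on discs of radius proportional to $d$,
with $\e/d$ as the small parameter.

\subsection*{Reduction to ordinary differential equations}
Let $e_1:=\sqrt2\sin\pi\xi$, $\langle u,e_1\rangle:=\int_0^1ue_1\di\xi$
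and $\Pi u:=u-\langle u,e_1\rangle e_1$. Let $\mathcal B$ be the Banach
space of holomorphic functions on $|\xi|<2$ which have bounded second
derivative, vanish at $0$ and $1$, and are orthogonal to $e_1$. By
variation of constants, $T$ is an isomorphism of $\mathcal B$ onto the
space of bounded holomorphic functions orthogonal to $e_1$.

We seek $U=W\Psi$, where $\Psi=\Psi(\theta)$ solves $D\Psi=\mathcal A\Psi$,
in one of the two forms
\begin{align}
&W=(e_1,0)+w,\quad \Psi=\begin{pmatrix}\psi\\ D\psi\end{pmatrix},\quad
\mathcal A=\begin{pmatrix}0&1\\V+\rho_1&\rho_2\end{pmatrix},\label{an2}\\
&W=e_1+w,\quad \Psi=\psi,\quad \mathcal A=-\sqrt V+\rho .\label{an1}
\end{align}
The second form is used only where $V_0\neq0$. The unknown
$\zz:=(w,\rho)$ is a function of $\theta$ with values in
$\mathcal B^2\times\mathbb C^2$ or $\mathcal B\times\mathbb C$,
respectively. Put $\nabla W:=DW+W\mathcal A$ and
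$\mathcal R:=\e^2(R_0W+R_1\nabla W)$. Then
\[
PU=\big(-\nabla^2W+(T+V)W+\mathcal R\big)\Psi .
\]
The bracket vanishes if and only if
\[
w=T^{-1}\big((\nabla^2-V)w-\Pi\mathcal R\big),\qquad
\rho=\begin{cases}\langle\mathcal R,e_1\rangle&\text{for (\ref{an2})},\\[1mm]
\dfrac{\rho^2+D\mathcal A-\langle\mathcal R,e_1\rangle}{2\sqrt V}
&\text{for (\ref{an1})}.\end{cases}
\]
We write this system as $\zz=\GG\zz$. For any $\zz$, the norm of the
bracket is comparable to $|\zz-\GG\zz|$. Let $\zz_0:=0$ and
$\zz_{N+1}:=\GG\zz_N$. These functions are holomorphic in
$(\theta,\e,\mu)$.

\begin{lemma}\label{iter}
In a complex neighbourhood of a compact interval the following hold, with
suitable positive constants $c,C,K,\varrho$, whenever $\e$ and $\mu-\mu_0$
are small and $1\leqslant N\leqslant c/|\e|$.

{\rm(i)} $|\zz_{N+1}-\zz_N|\leqslant C|\e|^22^{-N}$. Moreover,
$\zz_N=\Odr(\e^2)$ for \eqref{an2}, and $\zz_N=(0,-DV/(4V))+\Odr(\e^2)$
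for \eqref{an1}.

{\rm(ii)} If $\zz$ is holomorphic and $|\zz|\leqslant\varrho$ on a disc of
radius $NK|\e|$, then at its centre
$|\zz-\zz_N|\leqslant2^{-N}\varrho+2\sup|\zz-\GG\zz|$.

Near a regular end the same holds for \eqref{an1} on discs of radius $cd$,
with $|\e|/d$ in place of $|\e|$ in the error terms and in the bound
on~$N$.
\end{lemma}

\begin{proof}
We have
\[
(\nabla^2-V)w=D^2w+2(Dw)\mathcal A+w(D\mathcal A+\mathcal A^2-V),
\qquad \mathcal A^2-V=\Odr(\rho).
\]
So $\GG\zz$ is a polynomial in $\zz,D\zz,D^2\zz$ with bounded
coefficients, and both its constant term and the coefficient of $\zz$ are
$\Odr(\e)$. By Cauchy's inequality on a disc of radius $K|\e|$, each $D$
contributes a factor $\Odr(1/K)$. Take $K$ large and $\varrho$ small. If
$|\zz|,|\tilde\zz|\leqslant\varrho$ on such a disc, then at its centre
$|\GG\zz-\GG\tilde\zz|\leqslant\frac12\sup|\zz-\tilde\zz|$. We apply this
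repeatedly, shrinking the domain by $K|\e|$ each time. This gives (ii). It
also gives (i), since $\zz_1$ has the stated form and
$\zz_2-\zz_1=\Odr(\e^2)$. The last assertion follows from~(\ref{scal}).
\end{proof}

\subsection*{The local eigenvalue}
Use (\ref{an2}) with $\zz=\zz_N$, and put
\[
\mu=\mu_0+\eta^{2k}E,\qquad s=\frac{H_0\theta}\eta,\qquad
\psi=\varphi\exp\Big(\frac1{2\e}\int_0^\theta\rho_2\Big).
\]
The exponential factor is $1+\Odr(\e)$, and $\varphi$ solves
\begin{equation}\label{ode}
D^2\varphi=\big(V+\rho_1+\tfrac14\rho_2^2-\tfrac12D\rho_2\big)\varphi
=\big(V+\Odr(\e^2)\big)\varphi .
\end{equation}
In the variable $s$ this reads $(G-E+\varpi_N)\varphi=0$. Fix a small
$c_0>0$ and let $r_N:=(c_0/N)^\alpha$. For $|s|\leqslant N^\alpha$,
$|\eta|\leqslant r_N$ and $|E-\Lambda|\leqslant1$, the function $\varpi_N$
is holomorphic in $(s,\eta,E)$, and
\[
|\varpi_N|\leqslant C|\eta|(1+|s|)^{2k+1}\leqslant Cc_0^\alpha(1+|s|)^{2k},
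\qquad|\varpi_{N+1}-\varpi_N|\leqslant C2^{-N}.
\]

Impose Dirichlet conditions at $s=\pm N^\alpha$, with $N\geqslant N_1$
large. The form of $\varpi_N$ is small relative to that of $G$. Hence
$G+\varpi_N$ has one simple eigenvalue close to $\Lambda$, holomorphic in
$(\eta,E)$. By Rouch\'e's theorem this eigenvalue equals $E$ for exactly
one $E=E^{(N)}(\eta)$, which is holomorphic in $|\eta|\leqslant r_N$. The
corresponding eigenfunction $\varphi_N$, normalized by
$\int\varphi_N^2\di s=1$ and a choice of sign, is close to $\Phi$.

The real part of the potential is at least $\beta^2s^{2k}/2-C$. Testing
the equation with $e^{2c|s|^{k+1}}\overline{\varphi_N}$, for small $c$,
gives
\begin{equation}\label{agm}
\|e^{c|s|^{k+1}}\varphi_N\|_{H^1}\leqslant C .
\end{equation}
Let $\chi$ be a cut-off supported in $|s|<N^\alpha$ and equal to one for
$|s|\leqslant N^\alpha/2$. Test the equations for $\varphi_N$ and
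$\varphi_{N+1}$ with $\chi\varphi_{N+1}$ and $\chi\varphi_N$, and
subtract. The derivative $\partial_E\varpi_N$ obeys the same bound as
$\varpi_N$, so (\ref{agm}) shows that $\Delta_N:=E^{(N+1)}-E^{(N)}$ is
$\Odr(e^{-cN})$ on $|\eta|\leqslant r_{N+1}$.

Put $\Delta_{N_1-1}:=E^{(N_1)}$, and let $\tilde a_j$ be the sum over $M$
of the $j$-th Taylor coefficients of $\Delta_M$. Given $\eta$, let $N$ be
the largest integer with $|\eta|\leqslant r_N/2$, and set
\[
E^\sharp:=E^{(N)}(\eta),\qquad\varphi:=\varphi_N,\qquad U^\sharp:=W\Psi .
\]
Note that $N\asymp|p|$. By Cauchy's inequalities, the quantity
$Ce^{-cM}(2|\eta|/r_{M+1})^J$ bounds the Taylor remainder of order $J$ of
$\Delta_M$ if $M<N$, and its Taylor polynomial of degree $J-1$ if
$M\geqslant N$. Moreover,
\[
\sum_Me^{-cM}r_{M+1}^{-J}\leqslant C^{J+1}\Gamma(1+\alpha J).
\]
Hence (\ref{gev}) holds for $\tilde a_j$ and $E^\sharp$, uniformly in
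$\arg\eta$. In particular $E^\sharp=\Lambda+\Odr(\eta)$. By (\ref{agm})
and the differential equation, $\varphi\to\Phi$ in $L_2$ and locally
uniformly in $s\in\mathbb C$.

Now let $\e>0$, so that (\ref{conf}) is a real change of variables. By
Lemma~\ref{iter} and (\ref{agm}), $\chi U^\sharp$ is a quasimode with
error $\Odr(e^{-cp})$. By the spectral theorem there is an eigenvalue with
$E=E^\sharp+\Odr(e^{-cp})$, and it satisfies the same estimates.

The truncated series of \cite[Sec.~3]{BF1} are also quasimodes, with
errors of arbitrarily high order in $\e$. Up to a constant factor they
have the same leading term as $\chi U^\sharp$. Pairing the two quasimodes
and using the symmetry of the Laplacian, we see that the approximate
eigenvalues agree to all orders. Thus $\tilde a_j=a_j$, and
Theorem~\ref{th1} is proved.

\section{Proof of Theorem~\ref{th2}}\label{s4}

We first solve two model problems. We then construct eigenvalues that are
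holomorphic in a sector, compute them on its boundary, and deduce the
properties of~$B$.

\subsection*{The second well}
Let $f:=\Phi/\kappa$. Let $f_*$ be the solution of $Gf_*=\Lambda f_*$ that
decays along $\arg s=\pi\alpha$, normalized by
\[
f_*(s)\sim(\beta s^k)^{-1/2}s^{-\nu}e^{\alpha\beta s^{k+1}},
\qquad s\to\infty,\quad0\leqslant\arg s\leqslant\pi\alpha ;
\]
see \cite[Th.~6.1]{Si}. Then $f_*f'-f_*'f=-2$. The function $f$ is even
for odd $m$ and odd for even $m$. Define $b_*$ by $(f_*+b_*f)(0)=0$ in the
first case and by $(f_*+b_*f)'(0)=0$ in the second.

\begin{lemma}\label{well}
We have $\im b_*>0$. If $k\geqslant2$, then $\im b_*>1$.
\end{lemma}

\begin{proof}
On the real axis $\im f_*$ is a solution which is $o(f_*)$ at $+\infty$.
So $\im f_*=-\CC f$ with $\CC$ real. Then $\im b_*=\CC$ and
$\im(\overline{f_*}f_*')=2\CC$. Let $\omega:=e^{i\pi\alpha}$. The function
$u(r):=f_*(\omega r)$ decays and solves $Gu=\omega^2\Lambda u$.
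Integration by parts gives
\begin{equation}\label{flux}
2\CC=\sin\pi\alpha\int_0^\infty
\big(|u'|^2+(\beta^2r^{2k}+\Lambda)|u|^2\big)\di r>0 .
\end{equation}

Let $k\geqslant2$. By \cite[Ths.~6.1, 19.1]{Si}, the solution $f(s,E)$ of
$Gf=Ef$ with $f\sim(\beta s^k)^{-1/2}e^{-\alpha\beta s^{k+1}}$ at
$+\infty$ is entire in $E$, and its Cauchy data at $s=0$ have order at
most $(k+1)/(2k)<1$. The zeros $E_j>0$ of $\mathcal N(E):=f'(0,E)$ are the
eigenvalues of $G$ with even eigenfunctions. The definitions of $f_*$ and
$\CC$ make sense with any real $E$ in place of $\Lambda$, and
$f_*(s,E)=-i\omega^{1/2}f(s/\omega,\omega^2E)$. Being a Wronskian of such
solutions, $\CC(E)$ is entire of order less than one. The identity
$\im f_*'(0)=-\CC f'(0)$ becomes
\begin{equation}\label{TQ}
2\CC(E)\mathcal N(E)=\omega^{-1/2}\mathcal N(\omega^2E)
+\omega^{1/2}\mathcal N(\omega^{-2}E).
\end{equation}

We locate the zeros of $\CC$ as in~\cite{DDT}. If $\CC(E)=0$, then
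$|\mathcal N(\omega^2E)|=|\mathcal N(\omega^{-2}E)|$. On the other hand,
$\mathcal N(E)=\mathcal N(0)\prod(1-E/E_j)$ and
\[
|E_j-\omega^2E|^2-|E_j-\omega^{-2}E|^2=4E_j\sin(2\pi\alpha)\im E .
\]
Hence $E$ is real. Since (\ref{flux}) holds with any $E\geqslant0$ in
place of $\Lambda$, the zero is negative. Hadamard's factorization now
gives $\CC(\Lambda)\geqslant\CC(0)+\CC'(0)\Lambda$. By (\ref{TQ}),
\[
\CC(0)=\cos\frac{\pi\alpha}2=:t,\qquad
\CC'(0)=\Big(\cos\frac{\pi\alpha}2-\cos\frac{3\pi\alpha}2\Big)
\sum_j\frac1{E_j}.
\]
The smallest $E_j$ is at most $\Lambda$, and $\sqrt3/2\leqslant t<1$.
Therefore
\[
\CC(\Lambda)\geqslant5t-4t^3=1+(1-t)(4t^2+4t-1)>1 .\qedhere
\]
\end{proof}

\subsection*{The model end}
Let $\DD:=\{x>y^{2l}\}$. In this domain the distance from the end in the
variable $\theta$ is $d=\frac l{2l-1}x^{1-1/(2l)}$. Put
\[
z(y):=y^{2l}+iy,\qquad\zeta(z):=\frac{\pi l}{2l-1}z^{1-1/(2l)} .
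\]
With $t=y^{2l-1}$ we have
$\zeta(z(\pm y))=\frac{\pi l}{2l-1}\,t\,(1\pm i/t)^{1-1/(2l)}$. So the map
$z(-y)\mapsto z(y)$ is a holomorphic germ at $\zeta=\infty$ of the form
$\mathsf f(\zeta)=\zeta+i\pi+\Odr(\zeta^{-2})$. Its Fatou coordinate
\[
\Xi:=\lim_{j\to\infty}\big(\mathsf f^{\circ j}(\zeta)-i\pi j\big)
=\zeta+\Odr(1/\zeta)
\]
is holomorphic for large $|\zeta|$ with $-\pi/4<\arg\zeta<5\pi/4$, and
$\Xi\circ\mathsf f=\Xi+i\pi$. We regard $\Xi$ as a function of $z$. For
$0\leqslant\arg p<\pi/2$ and odd $j$, put
\[
z_\pm:=p^{2l/(2l-1)}(x\pm i\e y),\qquad
U_j:=2^{-1/2}\big(e^{-j\Xi(z_+)}+e^{-j\Xi(z_-)}\big).
\]
For large $|p|d$ these functions solve $\e^2u_{xx}+u_{yy}=0$ and vanish on
$\partial\DD$. Also
\begin{equation}\label{Uj}
U_{\mp1}=e^{\pm\pi pd}\big(e_1(\xi)+\Odr(\e/d)\big).
\end{equation}
This holds for bounded complex $\xi$ and $|\arg d|\leqslant\pi/8$ as well,
uniformly in $\arg p$.

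\begin{lemma}\label{cap}
There are constants $b_l$, with $b_1=1$ and $-1\leqslant\im b_l<0$ for
$l\geqslant2$, such that the following holds. For
$0\leqslant\arg p<\pi/2$ the equation $\e^2u_{xx}+u_{yy}=0$ has a solution
$u_{\rm in}\in C^\infty(\overline\DD)$ which vanishes on $\partial\DD$ and
satisfies, together with its derivatives,
\[
u_{\rm in}=U_{-1}+b_lU_1+\Odr(e^{-3\pi d\re p}),\qquad d\to\infty .
\]
\end{lemma}

\begin{proof}
Let $F$ map $\DD\subset\mathbb C$ conformally onto the right half-plane,
with $F(0)=0$, $F(\infty)=\infty$ and $F(\bar z)=\overline{F(z)}$. It
extends analytically across $\partial\DD$, and
\begin{equation}\label{fe}
F(z(y))=-F(z(-y)).
\end{equation}
In the coordinate $\Xi$, the far part of $\DD$ is a half-strip whose sides
differ by $i\pi$. By (\ref{fe}), $F$ extends to an $i\pi$-antiperiodic
function on a right half-plane. Its square is injective modulo $i\pi$ and
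tends to infinity, so it has a simple pole as a function of $e^{-2\Xi}$.
Since $F>0$ on the positive axis, after multiplying $F$ by a positive
constant we have
\begin{equation}\label{Fs}
F=\sum_{j=-1,1,3,\dots}F_je^{-j\Xi},\qquad F_{-1}=1 .
\end{equation}
Put $b_l:=F_1$. For $l=1$ we have $\Xi=\pi\sqrt{z-1/4}$ and $F=2\cosh\Xi$,
so $b_1=1$.

Let $\vartheta:=\pi/(4l-2)$. For $0\leqslant a<\vartheta$ consider the
convex domain
\[
\DD_a:=\{e^{2lia}x+ie^{ia}y:(x,y)\in\DD\},\qquad
\partial\DD_a=z(e^{ia}\mathbb R).
\]
We continue $F$ to a neighbourhood of $\overline{\DD_a}$ by increasing $a$
in small steps within an interval $[0,a']$, $a'<\vartheta$. Outside a disc
depending only on $a'$, the continuation is given by (\ref{Fs}). The map
$y\mapsto-y$ interchanges the two sides of the line $e^{ia}\mathbb R$, and
$z'\ne0$ on this line. So, inside the disc, (\ref{fe}) extends $F$ from
$\DD_a$ to a collar whose width is independent of $a\in[0,a']$. This
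permits a step of fixed size, and (\ref{fe}) persists. For
$a=\arg p/(2l-1)$, the function $u_{\rm in}:=2^{-1/2}(F(z_+)+F(z_-))$ has
the required properties.

It remains to estimate $b_l$ for $l\geqslant2$. We have
$z(e^{i\vartheta}t)=e^{2li\vartheta}(t^{2l}+t)$. As $a\to\vartheta$,
bounded parts of $\DD_a$ collapse onto the ray
\[
\Gamma:=e^{2li\vartheta}[-t_*,\infty),\qquad
-t_*:=\min_{t\in\mathbb R}(t^{2l}+t).
\]
Its initial part $\Gamma_0:=e^{2li\vartheta}[-t_*,0)$ consists of the
points $r(\sin\vartheta-i\cos\vartheta)$, $0<r\leqslant t_*$. Since
$t_*^{2l-1}<1/(2l)<\sin\vartheta$, the segment $\Gamma_0$ lies in the
lower half of $\DD$. Therefore $F(\Gamma_0)$ lies in the open fourth
quadrant, and
\begin{equation}\label{quad}
\im F^2<0\quad\text{on }\Gamma_0 .
\end{equation}
For $y=e^{i\vartheta}t$, $t\geqslant0$, we have $z'(y)\ne0$, and
(\ref{fe}) expresses $F$ near $z(y)$ through its values near the earlier
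point $z(-y)$ of $\Gamma$. So $F$ continues from $\overline{\Gamma_0}$ to
a neighbourhood of $\Gamma$, and $F^2(\Gamma)=F^2(\overline{\Gamma_0})$.
For $a$ close to $\vartheta$, this continuation agrees with the previous
one on any given bounded part of $\DD_a$, because they agree near the
origin.

For every odd $j$, with $F_j:=0$ if $j<-1$,
\[
F_j=\frac1{i\pi}\int_{z(-y)}^{z(y)}Fe^{j\Xi}\di\Xi,\qquad y=e^{ia}t,
\]
where the integral is taken along a chord of $\DD_a$. For large $t$ this
follows from (\ref{Fs}). The integrand is invariant under $\mathsf f$, so
by Cauchy's theorem the formula holds for all $t\geqslant t_0$, with $t_0$
independent of $a$. Now let $a\to\vartheta$. On $\Gamma$ both $\zeta$ and
$\Xi$ are purely imaginary, so the $F_j$ are the Fourier coefficients of
$F|_\Gamma$ in the variable $\im\Xi$. The mean of $F^2$ over a period is
therefore $2F_{-1}F_1=2b_l$, and (\ref{quad}) gives $\im b_l<0$.

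Finally, $\int\overline F\di F=-i\pi\sum_jj|F_j|^2$ over a period. By
(\ref{fe}) we may take this period to be $e^{2li\vartheta}[0,2]$, which
corresponds to $0\leqslant t\leqslant1$. There $-F$ runs along
$F(\overline{\Gamma_0})$ and back, so the integral vanishes. Hence
$\sum_{j\geqslant1}j|F_j|^2=1$ and $|b_l|\leqslant1$.
\end{proof}

\subsection*{Auxiliary eigenvalues}
We close the strip $0<\xi<1$ on each side in one of two ways. Either we
keep a \emph{cap}, that is, the part of $\Om$ beyond a cross-section near
the end, with the Dirichlet condition. Or, if the end is round, we
\emph{unfold} it and stop at $\theta=\pm2L_\pm$. There we impose the
Dirichlet condition if $m$ is odd and the natural condition if $m$ is
even. The \emph{wells} are the zeros of $V_0$, namely $\theta=0$ and the
points $\pm2L_\pm$ on unfolded sides.

For complex $\e$ the pieces are joined as follows. Define real coordinates
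in $\Om$ by $x=X(\theta')$, $y=Y(\theta')-\xi'X'(\theta')$. By
(\ref{conf}), $(\theta,\xi)=(\theta',\xi')+\e^2\Theta$, where
$\Theta(\theta',\xi',\e)$ is analytic and its second component vanishes at
$\xi'=0,1$. Let $\chi_0(\theta')$ be a smooth function equal to one near
the caps and to zero outside slightly larger neighbourhoods of them. We
pull back the bilinear form
\[
\int\big(\e^2\tilde\partial u_1\,\tilde\partial u_2
+g^{-2}\partial_\xi u_1\,\partial_\xi u_2-\mu\mathcal Ju_1u_2\big)
\,g\di\theta\di\xi
\]
by $(\theta,\xi)=(\theta',\xi')+\chi_0\e^2\Theta$. On the caps this is the
original form in $(x,y)$, which we use up to the end. For
$\mu=\mu_0+\eta^{2k}E$ we write the result as
$\fa_E=\fa_0-\eta^{2k}E\,\fm$.

This is a symmetric form on a fixed space of $H^1$ functions. It is
holomorphic in $p$ and real for real $p$ and $E$, and $\fm$ is compact. By
the chain rule, its differential expression acts on restrictions of
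holomorphic functions as $P$, up to a Jacobian factor. With two caps and
$\e>0$ we recover the original problem.

Below, $\|\cdot\|$ is the norm of $L_2(\mathrm d\theta'\mathrm d\xi')$.
Let $\mathfrak k[u]$ be the integral of $|u_x|^2\di x\di y$ over the caps
plus that of $|u_{\theta'}|^2\di\theta'\di\xi'$ over the rest. Put
\begin{gather*}
\mathfrak p[u]:=\|u_{\xi'}\|^2-\mu_0\|X'u\|^2
\geqslant\|V_0^{1/2}u\|^2+\tfrac34\|\partial_{\xi'}\Pi u\|^2,\\
\|u\|_*^2:=|\e|^2\mathfrak k[u]+\mathfrak p[u].
\end{gather*}
Functionals are measured in the norm dual to $\|\cdot\|_*$. The function
$V_0$ vanishes to order $2k$ at the wells and is bounded below elsewhere,
so $\|u\|_*\geqslant c|\eta|^k\|u\|$. For $\delta>0$ let
\[
\Sigma_\delta:=\{p:|\arg p|\leqslant\pi/2-\delta,\ |p|\geqslant p_0\},
\]
where $p_0=p_0(\delta)$ is large.

\begin{lemma}\label{hol}
Let $r>0$ be small. For $p\in\Sigma_\delta$ the auxiliary problem has
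exactly one eigenvalue $\EE(p)$ in $|E-\Lambda|\leqslant r$. It is
holomorphic in $p$ and real for real $p$. With two caps it equals
$E_{1,m}(\e)$ for real $p$. For any $u$ in the form domain, with
$\fr:=\fa_{E^\sharp}[u,\cdot\,]$,
\begin{equation}\label{temple}
(\EE-E^\sharp)\,\eta^{2k}\,\fm[u,u]=\fr(u)+\Odr(\|\fr\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\fa_0[u,\bar u]-\e^2\mathfrak k[u]-\mathfrak p[u]$ as a form in
$(\e u_{\theta'},u_{\xi'},u)$. Its coefficients vanish on the caps, are
$\Odr(\e^2)$ near the wells, and are $\Odr(\e)$ elsewhere. So it is
$\Odr(|\eta|^2)\|u\|_*^2$, and
\begin{equation}\label{coer}
\re\big(e^{i\arg p}\fa_0[u,\bar u]\big)
\geqslant\tfrac12\sin\delta\,\|u\|_*^2 .
\end{equation}
In particular $\fa_E$ is Fredholm of index zero.

We claim that $\fa_E$ has a uniformly bounded inverse for $|E-\Lambda|=r$.
Otherwise there is a sequence $p\to\infty$, along which $\arg p$ and $E$
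converge, with $\|u\|_*=1$ and $\fa_E[u,\cdot\,]\to0$. By (\ref{coer}),
$|\eta|^k\|u\|\geqslant c$. The contributions to $|\eta|^k\|u\|$ of
$\Pi u$ and of the region away from the wells tend to zero. Near a well
$\theta_0$ put $t=H_0(\theta-\theta_0)/|\eta|$. The functions
$|\eta|^{k+1/2}\langle u,e_1\rangle$ are bounded in
$H^1\cap L_2(t^{2k}\mathrm dt)$, hence precompact in $L_2$. At some well
they have a non-zero limit point. It is a square integrable solution of
$G\varphi=E\varphi$ on the line $s=e^{i\alpha\arg p}t$, or on a half-line
with the chosen boundary condition. Since $|\alpha\arg p|<\pi\alpha/2$,
this solution also decays along the real axis. Thus $E$ is an eigenvalue
of $G$, which is false for small $r$.

The total algebraic multiplicity inside the circle is therefore constant
on $\Sigma_\delta$. For real $p$ the problem is self-adjoint. The same
compactness argument gives lower bounds for its min-max values, and
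cut-off eigenfunctions of $G$ multiplied by $e_1$ give matching upper
bounds. So the eigenvalues converge, with multiplicity, to those of the
limit problems. By our choice of boundary condition, $\Lambda$ is not an
eigenvalue on the half-lines. Hence the multiplicity is one, and all
assertions except (\ref{temple}) follow.

On the circle we have
$u=\fa_E^{-1}\big(\fr-(E-E^\sharp)\eta^{2k}\fm[u,\cdot\,]\big)$. Divide by
$2\pi i(E-E^\sharp)$ and integrate. We obtain $u=u_0+u_1$, where $u_0$
lies in the eigenspace and $\|u_1\|_*\leqslant C\|\fr\|$. By symmetry,
$\fa_\EE[u,u]=\fa_\EE[u_1,u_1]=\Odr(\|\fr\|^2)$, which is~(\ref{temple}).
\end{proof}

\subsection*{Asymptotics near the imaginary axis}
Fix $r_0>0$ smaller than the radius of convergence of $B$. Define
$\LL_{\mp ir_0}$ by integrating along $\arg\zeta=\mp\pi/2$. Termwise
integration, as in Watson's lemma, shows that $\LL_{-ir_0}$ satisfies
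(\ref{gev}) for $\pi/4\leqslant\arg p\leqslant\pi/2$. So does $E^\sharp$,
and optimal truncation gives, uniformly in this sector,
\begin{equation}\label{sharp}
E^\sharp=\LL_{-ir_0}(p)+\Odr(e^{-c|p|}).
\end{equation}
Put $Q_\pm:=b_*q_\pm^2$ for an unfolded end, $Q_\pm:=b_lq_\pm$ for a
capped regular end of order $l$, and $Q_\pm:=0$ for a remote end.

\begin{lemma}\label{key}
Let $A>0$. For every sufficiently small $\delta$, as $p\to\infty$ along
the ray $\arg p=\pi/2-\delta$,
\[
\EE-\LL_{-ir_0}=-2\kappa^2(Q_++Q_-)+o(|Q_+|+|Q_-|)+\Odr(e^{-A\re p}).
\]
\end{lemma}

\begin{proof}
We construct a function $u$ to insert in (\ref{temple}). In all errors of
the form $\Odr(e^{-c|p|})$ the constant $c$ will be independent of
$\delta$. Since $\re p=|p|\sin\delta$, such errors are
$\Odr(e^{-A\re p})$ for small $\delta$. We describe the right side, the
left being symmetric, and drop the index $+$. The construction involves a
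large parameter $M$. By $o_M(1)$ we denote a quantity whose upper limit in
modulus as $p\to\infty$ tends to zero as $M\to\infty$.

\emph{Step 1: the outer solution.} Let $\theta_e:=2L$ for an unfolded end.
For a capped regular end, let $\theta_e$ be a fixed point of the cap close
to $L$. For a remote end, choose $\theta_e$ so that $2\sigma(\theta_e)>A$,
where
\[
\sigma(\theta):=\int_0^\theta\sqrt{V_0},\qquad\sigma(L)=S_+ .
\]
If $c_0$ is small, Lemma~\ref{iter} applies in a fixed complex
neighbourhood of $[0,\theta_e]$. There $\varphi$ continues as a solution
of (\ref{ode}), and $PU^\sharp=\Odr(e^{-c|p|})|\Psi|$.

The inverse function $\theta(\sigma)$ is holomorphic in a thin rectangle
lying below a real interval slightly larger than $[0,\sigma(\theta_e)]$.
It extends across that interval, except for branch points at the images of
the wells. Now $\varphi$ vanishes at $\theta_*:=\eta N^\alpha/H_0$, and
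\[
|\sigma(\theta_*)|\asymp c_0,\qquad
\arg\sigma(\theta_*)=-\arg p+\Odr(c_0^\alpha).
\]
We fix $c_0$ so small that $\sigma(\theta_*)$ lies in the rectangle. Its
depth is at least $2c_1$, with $c_1>0$ independent of $\delta$. Join it by
a segment to a point $\sigma$ of the closed rectangle of depth at most
$c_1$. If $\theta_e$ is not a well, we also allow $\sigma$ in a small
fixed disc about $\sigma(\theta_e)$. For small $\delta$, $\re(p\sigma)$
decreases along the segment at a rate at least $c|p|$. If $\Delta$ is the
distance from the endpoint to the images of the wells, the segment stays
at distance at least $c\Delta$ from them.

We use the Liouville--Green theorem \cite[Ch.~6, Th.~11.1]{Ol}. On a path
where $\re p\int\sqrt V$ is monotone, it provides solutions
$V^{-1/4}\exp(\pm p\int\sqrt V)$ of (\ref{ode}) with a relative error,
also for the first derivative, of the order of
\[
|p|^{-1}\int\big(|V^{-1/4}(V^{-1/4})''|+|V|^{-1/2}\big)|\mathrm d\theta|.
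\]
When $|p|\Delta$ is large, $V/V_0$ is close to one on our segments. So
monotonicity holds, and the error is $\Odr(1/(|p|\Delta))$. As
$\varphi(\theta_*)=0$, the solution that grows along the segment dominates
at the endpoint. We expand
\[
\sqrt V=\sqrt{V_0}-\tfrac12\eta^{2k}E^\sharp X'^2V_0^{-1/2}
+\Odr(\eta^{4k}V_0^{-3/2}),
\]
and fix the constant factor from $\varphi\to\Phi$ at large fixed $|s|$.
This yields, as $|p|\Delta\to\infty$,
\begin{equation}\label{wkb}
\varphi\sim\kappa(H_0\eta^k)^{1/2}V_0^{-1/4}
\Big(\frac{\ell(\theta)}\eta\Big)^\nu e^{-p\sigma},\qquad
D\varphi\sim-\sqrt{V_0}\,\varphi .
\end{equation}
The function $\ell$ occurs only for $k=1$. It is defined by
$\ell'/\ell=\beta X'^2V_0^{-1/2}$ and $\ell\sim H_0\theta$ at zero, so
that $\ell(L)=\ell_+$.

We take $u=U^\sharp$ except near the ends. At a remote end we cut it off
near $\theta_e$. This contributes $\Odr(|\eta|^{2k+1}e^{-A\re p})$ to
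$\fr(u)$ and to $\|\fr\|^2$.

\emph{Step 2: an unfolded end.} Now put $s:=H_0(2L-\theta)/\eta$. We have
$\sigma(\theta)+\sigma(2L-\theta)=2S_+$ and
$\ell(\theta)\ell(2L-\theta)=\ell_+^2$. The ray $\arg s=\pi\alpha$
corresponds to points $\sigma$ below $2S_+$, so (\ref{wkb}) applies on it.
It shows that $\varphi/(\kappa q)$ has bounded Cauchy data at a fixed
point of this ray. Every limit of these functions solves
$Gf_*=\Lambda f_*$ and has the asymptotics prescribed for $f_*$ on the
ray. Hence $\varphi/(\kappa q)\to f_*$ locally uniformly in $s$.

Let $\chi=1$ for $|s|\leqslant M$ and $\chi=0$ for $|s|\geqslant M+1$, and
set
\[
u:=(1-\chi)U^\sharp+\chi\,\kappa q\,(f_*+b_*f)\,e_1 .
\]
This function satisfies the boundary condition at $s=0$, and
$u/(\kappa q)\to(f_*+b_*\chi f)e_1$. The terms of order $\e^2$ in the form
are negligible compared with $\eta^{2k}$. The function $f$ decays
exponentially on the ray corresponding to real $\theta$, and
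\[
\int f_*\,(G-\Lambda)(\chi f)\di s=f_*f'-f_*'f=-2 .
\]
So the region $|s|\leqslant M+1$ contributes
\begin{equation}\label{contr}
H_0\eta^{2k+1}Q\,(-2\kappa^2+o_M(1))\ \text{ to }\fr(u),\qquad
|\eta|^{2k+1}|Q|\,o_M(1)\ \text{ to }\|\fr\|^2 .
\end{equation}

\emph{Step 3: a capped regular end.} Here the number of iterations has to
decrease as we approach the end. Let $d_j:=K_1j|\e|$, where $K_1$ is large
and independent of $\delta$ and $M$. Let $j_e$ be the last index with
$d_j\leqslant L-\theta_e$. For $M\leqslant j\leqslant j_e$, let $U^{(j)}$
be given by (\ref{an1}) with $\zz=\zz_j$, and let $\psi_j$ be its scalar
factor. We use it on the disc $|d-d_j|\leqslant3K_1|\e|$, where
Lemma~\ref{iter} applies.

By (\ref{wkb}), on a fixed disc about $\theta_e$ the function $U^\sharp$
has the form (\ref{an1}), with $\zz=o(1)$ and
$\zz-\GG\zz=\Odr(e^{-c|p|})$. By both parts of Lemma~\ref{iter},
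$\zz-\zz_{j_e}=\Odr(e^{-c|p|})$ near $\theta_e$. We normalize $\psi_{j_e}$
to agree with $\psi$ at $d_{j_e}$, and then each $\psi_j$ to agree with
$\psi_{j+1}$ at $d_j$. By Lemma~\ref{iter}(i) and (\ref{wkb}), on the
$j$-th disc
\[
\psi_j=\tau\Big(\frac{\pi^2}V\Big)^{1/4}
\exp\Big(p\int_\theta^L\sqrt V\Big)\big(1+\Odr(1/j)+o(1)\big),
\qquad\tau^2=\frac{\kappa^2H_0\eta^kq}\pi .
\]
In particular $|\psi_j|\leqslant C|\tau|e^{\pi K_1\delta j}$. Both
$PU^{(j)}$ and $U^{(j+1)}-U^{(j)}$ are $\Odr(2^{-j}|\psi_j|)$. We join
$U^\sharp$ and the $U^{(j)}$ by a partition of unity in $\theta'$ on the
scale $|\e|$. Up to $\Odr(e^{-c|p|})$, the resulting contributions to
$\fr(u)$ and $\|\fr\|^2$ are bounded by
\[
C|\e\tau^2|\sum_{j\geqslant M}2^{-j}e^{2\pi K_1\delta j}
=|\e\tau^2|\,o_M(1),
\]
provided $2\pi K_1\delta<\log2$.

Now fix $M$ and apply (\ref{scal}) with $r^{2l-1}=|\e|$. As $p\to\infty$,
the domain, the equation and $\zz_M$ converge to those of the model. A
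constant rescaling of $y$, which does not change $pd$, makes the model
domain equal to $\DD$. By (\ref{Uj}), $U_{-1}$ is an exact solution of the
model of the form (\ref{an1}), with $\zz=\Odr(1/M)$ on a disc of radius
$cd_M$. Lemma~\ref{iter}(ii) therefore gives, on the $M$-th disc,
\[
U^{(M)}=\tau'\big(U_{-1}+\Odr(2^{-M}e^{\pi K_1\delta M})+o(1)\big),
\qquad\tau'=\tau(1+o_M(1)).
\]

Transfer $u_{\rm in}$ to the rescaled cap by the change of the variable
$\hat y$ that makes the boundary exactly $\partial\DD$. This change tends
to the identity in $C^2$ on bounded sets, so it produces a residual $o(1)$
there. Let $\chi=1$ for $d\leqslant d_{M-1}$ and $\chi=0$ for
$d\geqslant d_M$. For $d\leqslant d_M$ put
\[
u:=(1-\chi)U^{(M)}+\chi\tau'u_{\rm in}.
\]
In the transition zone, $u/\tau'$ equals $U_{-1}+b_l\chi U_1$ up to terms
whose product with $e^{\pi d_M\re p}$ is $o_M(1)$. There $U_1=o_M(1)$ as
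well. In the model, Green's formula and (\ref{Uj}) give
\[
\int U_{-1}\,P(\chi U_1)\,g\di\theta\di\xi=-2\pi\e .
\]
The region $d\leqslant d_M$ thus contributes $-2\pi\e\tau^2(b_l+o_M(1))$
to $\fr(u)$ and $|\e\tau^2|\,o_M(1)$ to $\|\fr\|^2$. Since
$\pi\e\tau^2=\kappa^2H_0\eta^{2k+1}q$, we obtain (\ref{contr}) again.

\emph{Step 4: conclusion.} By (\ref{wkb}), dominated convergence and a
rotation of the contour,
\[
\fm[u,u]\sim H_0\eta\int_{\mathbb R}\Phi^2\di s=H_0\eta .
\]
Insert this and (\ref{contr}) in (\ref{temple}). The difference
$\EE-E^\sharp$ does not depend on $M$, so we may let $M\to\infty$.
Together with (\ref{sharp}), this proves the lemma.
\end{proof}

\subsection*{The Borel transform}

\begin{lemma}\label{borel}
{\rm(i)} If $\EE-\LL_{-ir_0}=\Odr(e^{-A\re p})$ on a ray
$\arg p=\pi/2-\delta$, then $B$ continues analytically along $(0,A)$.

{\rm(ii)} If $B$ continues analytically along $(0,A]$ and $\delta$ is
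small, then $\LL_A-\LL_{-ir_0}=\Odr(|p|e^{-A\re p})$ on that ray.
\end{lemma}

\begin{proof}
Let $\Gamma_\pm$ be the upper and lower halves of $\partial\Sigma_\delta$,
starting at $p_0$. For $\zeta<0$ the integrals of $e^{p\zeta}\EE(p)/p$
over $\Gamma_+$ and $\Gamma_-$ are equal. By Fubini's theorem,
\[
\sum_\pm\pm\int_{\Gamma_\pm}e^{p\zeta}\big(\EE-\LL_{\mp ir_0}\big)
\frac{\mathrm dp}p
=\int_{-ir_0}^{ir_0}\frac{e^{p_0(\zeta-t)}B(t)}{t-\zeta}\di t=:I(\zeta).
\]
By the hypothesis and its complex conjugate, the left side is holomorphic
near $(-\infty,A)$. Deforming the segment to the right half-circle, we see
that for small $\zeta>0$ the left side equals $I(\zeta)+2\pi iB(\zeta)$.
Since $I$ is holomorphic for $\re\zeta>0$, this proves (i).

For (ii), replace $[0,A]$ by the broken line through $0$, $-ir$, $A-ir$,
$A$, with $r$ small. The last segment contributes
$\Odr(|p|e^{-A\re p})$. The other two give
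$\LL_{-ir_0}+\Odr(|p|e^{-r|p|\cos\delta})$.
\end{proof}

We shall use the Phragm\'en--Lindel\"of theorem in the following form
\cite[Sec.~5.6]{Ti}. A holomorphic function of exponential type in
$\Sigma_\delta$ which is bounded on the boundary is bounded. If, moreover,
it has limits along both boundary rays, then these limits coincide and are
attained uniformly in $\Sigma_\delta$.

To prove Theorem~\ref{th2}, unfold the round ends and cap the others. Then
$Q_\pm=\Odr(e^{-A\re p})$ for every $A<A_*$. By Lemmas~\ref{key}
and~\ref{borel}(i), $B$ continues along $(0,A_*)$.

Suppose that some end is regular, so that $A_*<\infty$. On the upper ray,
\[
Q_++Q_-=(\mathcal K+o(1))\,p^{\nu'}e^{-A_*p},
\]
where $\nu'=2\nu$ if a round end attains $A_*$, and $\nu'=\nu$ otherwise.
We claim that $\im\mathcal K\ne0$. If only round ends attain $A_*$, then
$\mathcal K$ is a positive multiple of $b_*$, and Lemma~\ref{well}
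applies. If only flat ends do, then $\im\mathcal K<0$ by Lemma~\ref{cap}.
Suppose that one end of each kind does. For $k=1$ we have $2\nu>\nu$, so
only the round end contributes to $\mathcal K$. For $k\geqslant2$ we have
$\mathcal K=b_*+b_l$, and $\im b_*>1\geqslant-\im b_l$. This proves the
claim.

If $B$ were regular at $A_*$, it would continue along $(0,A]$ for some
$A>A_*$. Take $\delta$ small. The function
$(\EE-\LL_A)\,p^{-\nu'}e^{A_*p}$ is of exponential type in
$\Sigma_\delta$. By Lemmas~\ref{key} and~\ref{borel}(ii), it tends to
$-2\kappa^2\mathcal K$ along the upper ray. It is real for real $p$, so it
tends to $-2\kappa^2\overline{\mathcal K}$ along the lower ray. These
limits differ, which is a contradiction.

Hence $B$ is singular at $A_*$, and its radius of convergence in $\zeta$
is at most $A_*$. Together with Theorem~\ref{th1}, this gives the
remaining assertions of Theorem~\ref{th2}.

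\section{Proof of Theorem~\ref{th3}}\label{s5}

Now cap both ends, so that $\EE=E_{1,m}$ for real $p$. Let $A<A'<2S$.
Since $2S\leqslant A_*$, Theorem~\ref{th2} allows us to apply
Lemma~\ref{borel}(ii) with $A'$. Together with Lemma~\ref{key}, it shows
that $(\EE-\LL_{A'})e^{A'p}/p$ is bounded on $\partial\Sigma_\delta$ for
small $\delta$. It is therefore bounded in $\Sigma_\delta$. As
$\LL_{A'}-\LL_A=\Odr(e^{-Ap})$ for real $p$, the first assertion follows.

Under the additional hypothesis, $A_\pm=4S$ if $S_\pm=S$, and
$A_\pm\geqslant2S_\pm>2S$ otherwise. So $2S<A_*$. Let $2S<A<A_*$. Since
$b_1=1$, the same two lemmas give
\[
(\EE-\LL_A)\,p^{-\nu}e^{2Sp}\longrightarrow
-2\kappa^2\sum_{S_\pm=S}\ell_\pm^{2\nu}
\]
along both boundary rays, where $\ell_\pm^{2\nu}$ is read as $1$ if
$k\geqslant2$. By the Phragm\'en--Lindel\"of theorem the same limit is
attained along the real axis. This proves Theorem~\ref{th3}.

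\section{Examples}

The three algebraic curves considered in~\cite{BF1} exhibit all three
kinds of end. In each of them $h_+=h_-$ and $k=1$.

\begin{examp}[Disk]
Here $H=2(x-x^2)^{1/2}$ and both ends are round. With $t=2x-1$ we have
$v=\pi^2t^2/(1-t^2)$, so $\beta=2\pi$, $S_\pm=\pi/2$ and $\ell_\pm=1/e$.
The series (\ref{ell}) diverges, and the first positive singularity of $B$
is $A_*=2\pi$. For $m=1$ we have $\kappa^2=2\sqrt2\,\pi$, and
Theorem~\ref{th3} gives the tail (\ref{elltail}) for any
$A\in(\pi,2\pi)$.
\end{examp}

\begin{examp}[Lemniscate]
The right lobe of $(x^2+y^2)^2=x^2-y^2$ has a corner at $x=0$, which is a
remote end, and a round end at $x=1$. The series diverges for every $m$,
with $A_*=4S_+$. The tail is $-2\kappa^2\e^{-1}q_+(1+o(1))$, so it comes
from the round end alone.
\end{examp}

\begin{examp}[Bean curve]
For $x(x-1)(x^2+y^2)+y^4=0$ the boundary has the form $x=y^2+\cdots$ near
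$x=0$ and $1-x=y^4+\cdots$ near $x=1$. The left end is round and the right
end is flat of order two. The series diverges for every $m$, with
$A_*=\min(4S_-,2S_+)$.
\end{examp}

\end{document}
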